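\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Quantum ergodicity by squaring a kernel]{Quantum ergodicity on large regular graphs\\ by squaring a kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Quantum Ergodicity theorem of Anantharaman and Le~Masson for regular expanders with few short cycles, in its original form with shrinking spectral windows. The variance is bounded by the entrywise square of a spectral cut-off. Where the graph is a tree, this square is again a polynomial in the adjacency operator, so the spectral gap applies to it directly. The proof uses no propagation, commutator or time average.
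\end{abstract}

\maketitle

\section{Introduction and main results}

On a compact manifold with ergodic geodesic flow, most eigenfunctions of the laplacian equidistribute at high frequency \cite{Sni, Zel, CdV}. Graphs became a model for such questions after the work of Kottos and Smilansky \cite{KS}. For large regular graphs with few short cycles, Brooks and Lindenstrauss \cite{BL} showed that eigenfunctions cannot concentrate on small sets. Anantharaman and Le~Masson \cite{ALM} then proved that most eigenfunctions equidistribute, provided the graphs are also expanders. The purpose of this paper is to simplify the proof of their theorem.

Fix $q\geq 2$, and let $G_n$ be a connected $(q+1)$-regular graph on a set $V_n$ of $n$ vertices. Loops and multiple edges are allowed. Let
\[ Au(x)=\frac1{q+1}\sum_{y\sim x}u(y), \]
and let $(\psi_j)_{j\leq n}$ be any orthonormal eigenbasis of $A$ in $\ell^2(V_n)$, with eigenvalues $\lambda_j$. We write $d$ for the graph distance, and $\rho(x)$ for the largest radius of a ball around $x$ which is a tree. The two hypotheses of \cite{ALM} are as follows.

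\medskip

(EXP) For some $\beta>0$ independent of $n$, all eigenvalues of $A$ other than the simple eigenvalue $1$ lie in $[-1+\beta,1-\beta]$.

(EIIR) There are $R_n\to+\infty$ and $\alpha_n\to0$ such that $\rho(x)\geq R_n$ for all but at most $\alpha_n n$ vertices $x$.

\medskip

\begin{example}
The non-bipartite Ramanujan graphs of \cite{LPS} satisfy both conditions with $R_n=c\log n$ and $\alpha_n=0$, for some $c>0$. Random regular graphs satisfy them with probability tending to $1$, with $R_n=c\log n$ and $\alpha_n=n^{-c}$ \cite{Fri, MWW}.
\end{example}

Put $\Lambda=\frac{2\sqrt q}{q+1}$ and $\tau=\frac{\pi}{\ln q}$. The tempered spectrum $[-\Lambda,\Lambda]$ is parametrized by $\lambda(s)=\Lambda\cos(s\ln q)$, $s\in[0,\tau]$. Fix $s_0\in(0,\tau)$ and consider windows $I_n=[s_0-\delta_n,s_0+\delta_n]\subset[0,\tau]$ such that
\begin{equation}\label{e:window}
R_n\delta_n\longrightarrow+\infty,\qquad \alpha_n/\delta_n\longrightarrow0 .
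\end{equation}
We set $J_n=\lambda(I_n)$, and denote by $N(J)$ the number of $j$ with $\lambda_j\in J$.

\begin{theorem}\label{t:main}
Assume (EXP), (EIIR) and \eqref{e:window}. If the functions $a_n:V_n\to\C$ satisfy $\sum_x a_n(x)=0$ and $\sup_x|a_n(x)|\leq1$, then
\[ \frac1{N(J_n)}\sum_{\lambda_j\in J_n}|\la\psi_j,a_n\psi_j\ra|^2\underset{n\to+\infty}{\longrightarrow}0 . \]
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{ALM} (Theorem 1.3 in the arXiv version, whose numbering we follow). There one is given $r_n\geq1$ and a positive integer $p$ with $r_n+2\leq R_n$, $q^{r_n}\alpha_n\to0$ and $\delta_n^pr_n^{p-4}\to+\infty$. The last condition forces $r_n\delta_n\to+\infty$. Hence $R_n\delta_n\to+\infty$ and, for large $n$, $\alpha_n/\delta_n\leq r_n\alpha_n\to0$.
\end{remark}

The method also yields the extension to operators of finite range \cite[Theorem 1.7]{ALM}. We write the limiting value in the form given in \cite{An}, with the spherical polynomials $\phi_k$ defined in \eqref{e:rec} below.

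\begin{theorem}\label{t:gen}
Assume (EXP), (EIIR), \eqref{e:window} and $\delta_n\to0$. Fix an integer $D\geq0$, and let $K_n$ be operators on $\ell^2(V_n)$ with $|K_n(x,y)|\leq1$, and $K_n(x,y)=0$ when $d(x,y)>D$. Put
\[ \overline{K_n}(s_0)=\frac1n\sum_{x,y}K_n(x,y)\,\phi_{d(x,y)}(\lambda(s_0)). \]
Then
\[ \frac1{N(J_n)}\sum_{\lambda_j\in J_n}\left|\la\psi_j,K_n\psi_j\ra-\overline{K_n}(s_0)\right|^2\underset{n\to+\infty}{\longrightarrow}0 . \]
\end{theorem}

Several proofs are known. The original one rests on a pseudodifferential calculus on the tree and an Egorov property. Brooks, Le~Masson and Lindenstrauss \cite{BLML} average the observable along a discrete wave propagation. They expand the result over intersections of spheres, and estimate it with the non-backtracking operator. Anantharaman \cite{An} gave three more proofs, one of which is streamlined in \cite{St}. The shortest of them works on the spaces of functions on non-backtracking paths of every length, where the commutator with $A$ factorizes. All these arguments replace the observable by a long-range operator with comparable diagonal matrix elements, and then carry a Hilbert-Schmidt estimate from the tree to the graph. The theorems of \cite{BLML, An} concern the average over the whole spectrum; to reach shrinking windows, their error terms have to be combined with a separate count of eigenvalues.

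Here the observable is not propagated. For a polynomial $f$ which is non-negative on the spectrum, we start from
\begin{equation}\label{e:idea}
\sum_j f(\lambda_j)^2|\la\psi_j,a\psi_j\ra|^2\leq\Tr\big(\bar a f(A)\,a f(A)\big)=\sum_{x,y}\overline{a(x)}\,\big(f(A)(x,y)\big)^2a(y).
\end{equation}
On a tree, the kernel of $f(A)$ depends only on the distance, and therefore so does its square. The right-hand side is thus the quadratic form of another polynomial in $A$, evaluated at the \emph{vector} $a$, and (EXP) bounds it. For a window of length $\delta$ the bound is $O(n\delta^2)$, whereas the window contains about $n\delta$ eigenvalues. The proof of Theorem \ref{t:main} involves only functions on vertices, and short cycles cost $\alpha_n$, with no factor exponential in the radius.

The closest earlier work is that of Bordenave, Letrouit and Sabri \cite{BLS} on Schreier graphs. The idea of replacing propagation by a trace with spectral cut-offs on short intervals is theirs. They implement it with approximations of the resolvent and representation theory, and their main results (Theorems 1.3, 1.5 and 1.7) either restrict the observables or assume strong convergence of the graphs. What we add is that the squared kernel is a function of $A$, so that (EXP) is enough and these tools are not needed. The auxiliary facts on spherical polynomials (see \cite{FN}) and on polynomial cut-offs are classical, and we include their proofs. The only result quoted in the argument is Kesten's formula \eqref{e:kesten}.

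Sections \ref{s:proof} and \ref{s:count} contain the whole proof of Theorem \ref{t:main}. Section \ref{s:quant} records the rate of convergence and weakens (EXP). Theorem \ref{t:gen} is proved in Section \ref{s:gen}.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We drop the index $n$ and put $W=\{x:\rho(x)\geq R\}$. We may assume that $R\geq4$, $\alpha\leq\frac12$ and $\beta\leq\frac14$, so that $q^{-1/2}\leq1-\beta$. Unless otherwise stated, implied constants depend only on $q$.

\subsection{Radial kernels}
Let $A_k(x,y)$ be the number of non-backtracking paths of length $k$ from $x$ to $y$. The rows of $A_k$ sum to $\nu_k$, where $\nu_0=1$ and $\nu_k=(q+1)q^{k-1}\leq2q^k$. A non-backtracking path of length $k\geq1$ can be continued by $q$ steps forward or one step back. Hence $A_k=\nu_k\phi_k(A)$, on $G$ as well as on the $(q+1)$-regular tree $\mathfrak X$, where
\begin{equation}\label{e:rec}
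\phi_0=1,\qquad\phi_1=\lambda,\qquad(q+1)\lambda\phi_k=q\phi_{k+1}+\phi_{k-1}.
\end{equation}

\begin{lemma}\label{l:sph}
We have $|\phi_k(\lambda)|\leq(k+1)q^{-k/2}$ if $|\lambda|\leq\Lambda$, and $|\phi_k(\lambda)|\leq(k+1)|\lambda|^k$ if $\Lambda<|\lambda|\leq1$.
\end{lemma}

\begin{proof}
Let $z,w$ be the roots of $qX^2-(q+1)\lambda X+1$, and $\theta=\max(|z|,|w|)$. By \eqref{e:rec}, $\phi_{k+1}-z\phi_k=w(\phi_k-z\phi_{k-1})$, so
\begin{equation}\label{e:roots}
\phi_{k+1}-z\phi_k=w^k(\lambda-z)=w^k\,\frac{qw-z}{q+1}.
\end{equation}
By induction, $|\phi_k|\leq(k+1)\theta^k$. If $|\lambda|\leq\Lambda$, the roots are conjugate and $\theta=q^{-1/2}$. If $\Lambda<|\lambda|\leq1$, they are real, $\theta>q^{-1/2}$, and $q\theta+\theta^{-1}=(q+1)|\lambda|\leq q+1$. This gives first $\theta\leq1$, and then $\theta\leq|\lambda|$.
\end{proof}

With (EXP), the lemma gives
\begin{equation}\label{e:gap}
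\norm{A_kb}\leq2(k+1)q^k(1-\beta)^k\norm b\qquad\text{whenever }\sum_xb(x)=0.
\end{equation}

Let $\mu$ be the spectral measure of $A$ at a vertex $o$ of $\mathfrak X$. It is carried by $[-\Lambda,\Lambda]$, where it has the bounded density \cite{Kes, McK}
\begin{equation}\label{e:kesten}
d\mu(\lambda)=\frac{\sqrt{4q-(q+1)^2\lambda^2}}{2\pi(1-\lambda^2)}\,d\lambda .
\end{equation}
Since $\deg\phi_k=k$, a real polynomial $f$ of degree at most $R$ can be written $f=\sum_{k\leq R}c_k\nu_k\phi_k$. On the tree, $f(A)\delta_o$ equals $c_k$ on the sphere of radius $k$, and $\phi_k(A)\delta_o$ is the uniform probability on that sphere. Their scalar product is $c_k$, so
\begin{equation}\label{e:coef}
f(A)=\sum_{k\leq R}c_kA_k,\qquad c_k=\int f\phi_k\,d\mu .
\end{equation}
Finally, non-backtracking paths of length at most $R$ issued from a point of $W$ have distinct endpoints:
\begin{equation}\label{e:local}
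A_k(x,y)=\one_{d(x,y)=k}\qquad(x\in W,\ k\leq R).
\end{equation}

\subsection{Upper bound on the variance}

\begin{proposition}\label{p:key}
Let $f$ be a polynomial of degree at most $R$, non-negative on $[-1,1]$. If $b$ is supported in $W$ and $\sum_xb(x)=0$, then
\[ \sum_jf(\lambda_j)^2|\la\psi_j,b\psi_j\ra|^2\leq\frac{12}{\beta^4}\Big(\int f\,d\mu\Big)^2\norm b^2 . \]
\end{proposition}

\begin{proof}
By \eqref{e:coef} and \eqref{e:local}, $\big(f(A)(x,y)\big)^2=\sum_kc_k^2A_k(x,y)$ for $x\in W$. Computing the trace of $\bar bf(A)\,bf(A)$ in the eigenbasis and in the basis of vertices, we get
\begin{equation}\label{e:key}
\sum_{i,j}f(\lambda_i)f(\lambda_j)|\la\psi_i,b\psi_j\ra|^2=\sum_{x,y}\overline{b(x)}\,\big(f(A)(x,y)\big)^2b(y)=\sum_kc_k^2\la b,A_kb\ra .
\end{equation}
On the left all terms are non-negative, and we keep those with $i=j$. On the right, Lemma \ref{l:sph} and \eqref{e:coef} give
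\begin{equation}\label{e:ck}
|c_k|\leq(k+1)q^{-k/2}\int f\,d\mu .
\end{equation}
The factor $q^{-k}$ in $c_k^2$ cancels the factor $q^k$ in \eqref{e:gap}, and what remains is $2\sum_k(k+1)^3(1-\beta)^k\leq12\beta^{-4}$.
\end{proof}

\subsection{Conclusion}\label{s:concl}
We take for $f$ a Jackson kernel. Let $m$ be the largest odd integer with $4m\leq R$; then $m\geq R/12$. For $t,\lambda\in[-1,1]$, put
\[ f_t(\lambda)=\Big(\frac{\sin m\omega}{m\sin\omega}\Big)^4,\qquad\omega=\arcsin\frac{\lambda-t}2 . \]
As $m$ is odd, this is a polynomial in $\lambda$ of degree $4m-4$. If $|\lambda-t|\leq2/m$, then $|m\omega|\leq\pi/2$, so $f_t(\lambda)\geq(2/\pi)^4>1/7$. On all of $[-1,1]$ we have $0\leq f_t\leq\min\big(1,16\,m^{-4}|\lambda-t|^{-4}\big)$. Since $\mu$ has a bounded density,
\begin{equation}\label{e:moments}
\int f_t\,d\mu=O(m^{-1}),\qquad\int(\lambda-t)^2f_t\,d\mu=O(m^{-3}).
\end{equation}

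Let $a_W$ be the mean of $a$ on $W$, and $b=(a-a_W)\one_W$. Then $b$ has zero sum and $\norm b^2\leq n$. Because $a$ has zero sum, $|W||a_W|\leq\alpha n$, and thus
\[ \sum_j|\la\psi_j,(a-b)\psi_j\ra|^2\leq\sum_x|a(x)-b(x)|^2\leq\alpha n+|W||a_W|^2\leq2\alpha n . \]
Proposition \ref{p:key}, applied to $f_t$, gives
\[ \sum_{|\lambda_j-t|\leq2/m}|\la\psi_j,b\psi_j\ra|^2=O\Big(\frac n{\beta^4m^2}\Big). \]
An interval $J\subset[-1,1]$ of length $|J|\geq1/R$ is covered by $O(m|J|)$ of these windows. Therefore
\begin{equation}\label{e:upper}
\sum_{\lambda_j\in J}|\la\psi_j,a\psi_j\ra|^2=O\Big(\frac{n|J|}{\beta^4R}+\alpha n\Big).
\end{equation}

Fix a compact interval $J_*\subset(-\Lambda,\Lambda)$ with $\lambda(s_0)$ in its interior. The lengths of $J_n$ and of $J_n\cap J_*$ are both comparable to $\delta_n$, with constants depending on $q$ and $s_0$. As $R_n\delta_n\to+\infty$, Lemma \ref{l:count} below gives $N(J_n)\geq cn\delta_n$ for large $n$, with $c>0$ fixed. By \eqref{e:upper}, the variance in Theorem \ref{t:main} is at most a constant times $R_n^{-1}+\alpha_n/\delta_n$, which tends to $0$. \qed

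\section{A Kesten-McKay lower bound in short intervals}\label{s:count}

Asymptotics for $N(J)$ in short intervals are given in \cite[Section 5]{ALM} and \cite{Gei}. We only need the order of magnitude. It follows from a polynomial minorant, in the manner of Chebyshev and Markov.

\begin{lemma}\label{l:count}
Let $J_*\subset(-\Lambda,\Lambda)$ be a compact interval. There is $C_0=C_0(q,J_*)$ such that $N(J)\geq n|J|/C_0$ for every interval $J\subset J_*$ with $|J|\geq C_0/R$.
\end{lemma}

\begin{proof}
The density \eqref{e:kesten} is bounded below near $J_*$. So there is $c=c(q,J_*)>0$ with $\int f_t\,d\mu\geq2c/m$ for all $t\in J_*$. By \eqref{e:moments}, we can fix $L=L(q,J_*)\geq1$ such that
\[ g_t(\lambda)=\Big(1-\frac{m^2(\lambda-t)^2}{L^2}\Big)f_t(\lambda)\qquad\text{satisfies}\qquad\int g_t\,d\mu\geq\frac cm . \]
This polynomial has degree at most $R$. On $[-1,1]$ it lies below the indicator function of $U=(t-L/m,t+L/m)$. By \eqref{e:coef} and \eqref{e:local},
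\[ N(U)\geq\sum_{x\in W}\one_U(A)(x,x)\geq\sum_{x\in W}g_t(A)(x,x)=|W|\int g_t\,d\mu\geq\frac{cn}{2m}. \]
If $|J|\geq24L/R$, then $|J|\geq2L/m$, and $J$ contains at least $m|J|/(4L)$ disjoint intervals of this form. We may take $C_0=\max(24L,8L/c)$.
\end{proof}

\section{Quantitative statement and weaker spectral gaps}\label{s:quant}

Dividing \eqref{e:upper} by the bound of Lemma \ref{l:count} gives a statement about a single graph.

\begin{theorem}\label{t:quant}
In the setting of Section \ref{s:proof}, let $a$ have zero sum and $\sup|a|\leq1$. For $J$ as in Lemma \ref{l:count},
\[ \frac1{N(J)}\sum_{\lambda_j\in J}|\la\psi_j,a\psi_j\ra|^2\leq C(q,J_*)\Big(\frac1{\beta^4R}+\frac\alpha{|J|}\Big). \]
\end{theorem}

\begin{remark}
For the examples of the introduction, the rate is $O(1/\log n)$ in all such windows, down to the length $C/\log n$. The rate in \cite[Section 6]{ALM} is $O((\log n)^{-2/9})$, and \cite{BLML} obtains $O(1/\log n)$ for the average over the whole spectrum. The gap may also shrink with $n$, as long as $\beta\gg R_n^{-1/4}$.
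\end{remark}

Remark 1.5 of \cite{ALM} discusses graphs with no gap at $-1$, such as bipartite graphs. Identity \eqref{e:key} covers them as well, if one keeps track of signs.

\begin{proposition}\label{p:onesided}
Theorem \ref{t:main} still holds if $[-1+\beta,1-\beta]$ is replaced by $[-1,1-\beta]$ in (EXP).
\end{proposition}

\begin{proof}
Take $f=f_t$. By \eqref{e:coef}, the polynomials $P_k=\sqrt{\nu_k}\,\phi_k$ are orthonormal in $L^2(\mu)$. Let $\gamma_k$ and $\gamma_k'$ be the coefficients of $f$ and of $(\lambda-t)f$ in this basis. Then \eqref{e:key} equals $\la b,h(A)b\ra$ with $h=\sum_k\gamma_k^2\phi_k$. On $[-\Lambda,1-\beta]$ we have $h=O(\beta^{-4}m^{-2})$, as before.

Let $\Lambda<\xi\leq1$. The numbers $\phi_k(\xi)$ are positive, by \eqref{e:roots} with $0<z<w$. They are non-increasing, since $\phi_1\leq\phi_0$ and $q(\phi_{k+1}-\phi_k)\leq\phi_k-\phi_{k-1}$ by \eqref{e:rec}. As $\phi_k(-\xi)=(-1)^k\phi_k(\xi)$, Abel summation gives
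\[ |h(-\xi)|\leq\max_l|\sigma_l|,\qquad\sigma_l=\sum_{k\leq l}(-1)^k\gamma_k^2 . \]
By \eqref{e:moments}, $\sum\gamma_k^2=O(m^{-1})$ and $\sum(\gamma_k')^2=O(m^{-3})$. In particular $\sigma_l=O(m^{-1})$.

For a second bound, write \eqref{e:rec} as $\lambda P_k=\kappa_kP_{k+1}+\kappa_{k-1}P_{k-1}$, with $\kappa_{-1}=0$ and $0<\kappa_k\leq1$ for $k\geq0$. Integrating against $(-1)^k\gamma_kf\,d\mu$ and summing over $k\leq l$, we find
\[ t\sigma_l=(-1)^l\kappa_l\gamma_l\gamma_{l+1}-\sum_{k\leq l}(-1)^k\gamma_k\gamma'_k . \]
Subtracting from \eqref{e:roots} the same identity with $z$ and $w$ exchanged gives $|z-w||P_l|=O(1)$ on $[-\Lambda,\Lambda]$. The density of $\mu$ is $O(|z-w|)$, so $\gamma_l=O(\int_{-1}^1 f\,d\lambda)=O(m^{-1})$. Hence $t\sigma_l=O(m^{-2})$, and $h(-\xi)=O\big(m^{-1}(1+m|t|)^{-1}\big)$.

We sum over $O(m|J|)$ centres $t$, spaced $2/m$ apart. This proves \eqref{e:upper} with the additional term $O\big(nR^{-1}\log(2+R|J|)\big)$, which is $o(n\delta_n)$ for $J=J_n$.
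\end{proof}

\section{Proof of Theorem \ref{t:gen}}\label{s:gen}

In this section, constants may depend on $q$, $\beta$ and $D$, and $R$ is large compared to $D$.

\subsection{Reduction to a trace estimate}
For $l\leq D$, let $\eta_l$ be the mean of $K(x,y)$ over the $|W|\nu_l$ pairs with $x\in W$ and $d(x,y)=l$. Write
\[ K-\sum_{l\leq D}\eta_lA_l=B+B', \]
where $B$ consists of the rows indexed by $W$, and $B'$ of the other rows. Then $\sum_j|\la\psi_j,B'\psi_j\ra|^2\leq\norm{B'}_{HS}^2=O(\alpha n)$. For $\lambda_j\in J_n$,
\[ \sum_{l\leq D}\eta_l\la\psi_j,A_l\psi_j\ra=\frac1{|W|}\sum_{x\in W}\sum_yK(x,y)\phi_{d(x,y)}(\lambda_j)=\overline K(s_0)+O(\alpha+\delta_n). \]
So only $B$ has to be treated. Its entries are bounded by $2$, they vanish unless $x\in W$ and $d(x,y)\leq D$, and
\begin{equation}\label{e:centred}
\sum_{d(x,y)=l}B(x,y)=0\qquad\text{for every }l.
\end{equation}
We shall prove that, for $f$ non-negative on $[-1,1]$ and of degree at most $R-3D$,
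\begin{equation}\label{e:keygen}
\Tr\big(B^*f(A)\,Bf(A)\big)=O(n)\Big(\int f\,d\mu\Big)^2 .
\end{equation}
As in \eqref{e:key}, this trace dominates $\sum_jf(\lambda_j)^2|\la\psi_j,B\psi_j\ra|^2$. The argument of \S\ref{s:concl}, with $m$ the largest odd integer such that $4m\leq R-3D$, then proves the theorem.

\subsection{Expansion on bonds}
A bond (directed edge) $e$ has an origin $e^-$, an end $e^+$ and a reverse $\hat e$. For a function $v$ on bonds, put
\[ \iota v(e)=v(\hat e),\qquad Tv(x)=\sum_{e^-=x}v(e),\qquad Mv(e)=Tv(e^+)-\iota v(e). \]
Thus $M$ is the non-backtracking operator. Estimates like the next one are obtained in \cite[Section 7]{ALM} and \cite[Section 3]{BLML} by decomposing $M$ into blocks. It also follows directly from \eqref{e:gap}.

\begin{lemma}\label{l:nb}
On functions of zero sum, $\norm{M^k}=O\big((k+1)q^k(1-\beta)^k\big)$.
\end{lemma}

\begin{proof}
For $k\geq1$ we have $A_kT=TM^k+TM^{k-1}\iota$, since a bond appended to a path either continues it or reverses its last step. The maps $T$ and $\iota$ preserve the zero sum condition. Taking norms on functions of zero sum, in this identity and in the definition of $M$, we get
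\[ \norm{TM^k}\leq\norm{TM^{k-1}}+\sqrt{q+1}\,\norm{A_k},\qquad\norm{M^{k+1}}\leq\norm{M^k}+\sqrt{q+1}\,\norm{TM^k}. \]
Since $q(1-\beta)\geq3/2$, summing the bound \eqref{e:gap} twice only changes its constant.
\end{proof}

\subsection{Proof of the trace estimate}
Every vertex within distance $D$ of $W$ has $\rho\geq R-D$. Setting $c_k=0$ for $k>\deg f$, we can therefore write the trace in \eqref{e:keygen} as
\[ \sum_{x,x',y,y'}\overline{B(x,x')}\,B(y,y')\,c_{d(x,y)}\,c_{d(x',y')} . \]
We group the non-zero terms according to $k=d(x,y)\leq R-3D$. There are $O(n)$ terms with $k\leq2D$, and \eqref{e:ck} bounds them as required.

Let $k>2D$, and let $x=x_0,\dots,x_k=y$ be the geodesic from $x$ to $y$. Follow geodesics from $x'$ to $x$, then to $y$, then to $y'$, and erase the backtracking. The portion from $x_D$ to $x_{k-D}$ is untouched. The resulting path has length at most $R-D$, so it is a geodesic, and
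\begin{equation}\label{e:dist}
d(x',y')=d(x',x_D)+(k-2D)+d(x_{k-D},y').
\end{equation}
For $0\leq i\leq2D$ and a bond $e$, define
\[ u_i(e)=\sum_{\pi}\ \sum_{x':\,d(x',e^-)=i}B(\pi_0,x'). \]
Here $\pi$ runs over the non-backtracking paths of length $D+1$ whose last bond is $e$, and $\pi_0$ is the first vertex of $\pi$. Clearly $u_i=O(1)$. In $\sum_eu_i(e)$, the coefficient of $B(x,x')$ depends only on $i$ and $d(x,x')$, because the graph is a tree around $x\in W$. By \eqref{e:centred}, $u_i$ has zero sum.

By \eqref{e:local}, and because $B$ vanishes on rows outside $W$, the sum over pairs $(x,y)$ at distance $k$ is a sum over all non-backtracking paths of length $k$. Sum first over the $D$ bonds at each end of the path. By \eqref{e:dist}, the contribution of $k$ is
\[ c_k\sum_{i,i'=0}^{2D}c_{k-2D+i+i'}\,\la u_i,M^{k-2D-1}\iota u_{i'}\ra . \]
By \eqref{e:ck} and Lemma \ref{l:nb}, this is $O\big(n(k+1)^3(1-\beta)^k\big)\big(\int f\,d\mu\big)^2$. Summing over $k$ gives \eqref{e:keygen}. \qed

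\end{document}
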